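# Irreducible tails of plane curve singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable reduction replaces a singular point of a curve by a pointed curve, its tail. Hassett asked which tails arise from a given plane curve singularity. We determine all irreducible tails of every unibranch and every semi-quasi-homogeneous singularity. In the unibranch case, the smooth tails are exactly the pointed curves whose Weierstrass semigroup is the semigroup of the singularity. We also determine which irreducible curves occur, attached by a single node, in a tail of some plane curve singularity. If such a curve is smooth with simple Jacobian, the condition is that the complement of the attaching point embeds in the affine plane.

## 0. Introduction.

When smooth curves degenerate to a curve with an ordinary cusp, the stable limit has a curve of genus one in place of the cusp, and every elliptic curve occurs in this way. More generally, let $X$ be a reduced complex plane curve singularity, other than a node, with $b$ branches and delta invariant $\delta$. Each smoothing of $X$ determines a stable $b$-pointed curve of genus $\delta-b+1$, called its tail. The tail depends on the smoothing, and Hassett [H] posed the problem of finding the tails of a given $X$ (cf. the survey [C]).

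There is a standard source of tails. Pinkham [P] identified the pointed curves having a given Weierstrass semigroup with the smooth deformations of negative weight of the corresponding monomial curve. Chen and Yu [CY] extended this correspondence to Gorenstein singularities with several branches and a $\mathbf C^*$-action. Hassett showed that curves in weighted projective planes occur as tails of the singularities he calls toric and quasi-toric, which include $x^p=y^q$. For simple singularities, stable reduction has been carried out over the whole deformation space ([CL], [F]).

The main issue here is the converse for singularities which are not simple. A priori a smoothing might have a smooth tail more special than those in the standard family, for example one with a different Weierstrass semigroup. We show that this never happens for unibranch or semi-quasi-homogeneous singularities. This solves Hassett's problem for the irreducible tails of these singularities. In particular, a single smooth tail of a plane branch determines the topological type of the branch.

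One can also let the singularity vary, and ask which irreducible pointed curves $(C,p)$ occur as components of tails, attached only at $p$. This is a question about contracted components in limits of embedded curves, for which obstructions and constructions were given in [ES], [RS1] and [RS2]. We give a necessary and sufficient condition when the ambient space is a smooth surface: the ring of $C-p$ must be obtained from a polynomial ring by successively adjoining roots of monic polynomials. We do not describe reducible tails in their entirety, nor the irreducible tails of an arbitrary given singularity with several branches.

The paper is arranged as follows. Section 1 presents a singularity as a deformation of a weighted homogeneous complete intersection, as Teissier [T] did for branches, and describes the associated weighted blow-ups. Section 2 shows that a contractible curve of a certain kind, defined by adding terms of lower weight to the equations of this complete intersection, is isomorphic to it. This is an analogue for space curves of the Lin–Zaidenberg theorem [LZ]. In section 3 we deduce the description of irreducible tails (Theorem 3.1). Section 4 treats components attached at one point (Theorem 4.3), using the approximate roots of Abhyankar and Moh [AM]. The last section contains consequences and examples.

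## 1. Preliminaries.

We consider germs of surfaces $S$, flat over a disc with coordinate $t$, whose fibres over $t\neq0$ are smooth. If the central fibre is $X$, then $S$ is a *smoothing* of $X$. A *model* is a proper map $Z\to S$, with $Z$ flat over the disc, which is an isomorphism over $t\ne0$. It is *nodal* if its central fibre $Z_0$ is reduced and has only nodes as singularities.

We make base changes $t\mapsto t^N$ freely. By semistable reduction, any finite set of models is then dominated by a nodal one. A smoothing of $X$ has a *stable model*, with central fibre $\tilde X\cup T$. Here $\tilde X=\bigsqcup\tilde X_i$ is the normalization, and the tail $T$ is stable when marked by the nodes $p_i=T\cap\tilde X_i$ (cf. [H]). The tail depends only on the completed local ring of $S$.

We shall use the following standard consequence of the constancy of the arithmetic genus and of Zariski's connectedness theorem.

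**Lemma 1.1.** *Let $S'$ be a model with reduced central fibre, dominated by a nodal model $Z$. Let $q\in S'_0$ have $b_q$ branches and delta invariant $\delta_q$, and let $Z_q$ be its preimage. Either $Z_q$ is a point and $q$ is a smooth point or a node, or $Z_q$ is a connected curve of arithmetic genus $\delta_q-b_q+1$ which meets the rest of $Z_0$ in one point for each branch at $q$.*

A Gorenstein curve germ with $\delta_q=b_q-1$ is smooth or a node. In particular our tails have arithmetic genus at least one.

**Definition 1.2.** A singular reduced plane curve germ $X$, other than a node, is *admissible* if
$$\hat{\mathcal O}_X\cong\mathbf C[[y_0,\dots,y_h]]/(F_1,\dots,F_h),\qquad F_i=f_i+(\text{terms of weight}>d_i),\tag{1.1}$$
where the $y_j$ have positive integer weights $w_j$, the $f_i\in(y_0,\dots,y_h)^2$ are weighted homogeneous of weight $d_i$, and $Y=\{f_1=\dots=f_h=0\}$ is a reduced curve.

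The case $h=1$ is that of semi-quasi-homogeneous singularities. Every singular plane branch is also admissible. Indeed, the graded ring of its valuation is the ring of its semigroup, which is a complete intersection [T].

Until the end of section 3 we fix a presentation (1.1), ordered so that $w_0\le\dots\le w_h$ and $d_1\le\dots\le d_h$. The fact that $X$ is planar forces a special shape on the equations.

**Lemma 1.3.** *One has $w_{i+1}>d_i$ for $1\le i<h$, so a polynomial of weight at most $d_i$ involves only $y_0,\dots,y_i$. For $i\geq2$, the polynomial $f_i$ is, up to a scalar, monic in $y_i$ of degree $n_i\ge2$. The curves $Y_i=\{f_1=\dots=f_i=0\}\subset\mathbf C^{i+1}$ are reduced, and*
$$a=\sum d_i-\sum w_j>0.$$

**Proof.** We have $d_h>w_h$. Otherwise $y_h$ would occur in none of the $f_i$, and $Y$ would be singular along the $y_h$-axis. Thus $F_h$ has no linear part. Since $X$ has embedding dimension two, the linear parts of $F_1,\dots,F_{h-1}$ are independent. Those of $F_i,\dots,F_{h-1}$ involve only variables of weight greater than $d_i$. So there are at least $h-i$ such variables, which means that $w_{i+1}>d_i$.

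Suppose that $i\ge2$ and that $f_i$ contains no pure power of $y_i$. Then $f_1,\dots,f_i$ vanish on the subspace $y_0=\dots=y_{i-1}=0$, of dimension $h-i+1$. The other $h-i$ equations cut out a subset of positive dimension in it, along which $df_1=0$. This contradicts the reducedness of $Y$. Hence $f_i$ is monic in $y_i$. It follows that $\mathcal O(Y)$ is free over each $\mathcal O(Y_i)$, so each $Y_i$ is reduced.

In particular $f_1$ involves $y_1$, whence $d_1\ge w_0+w_1$, with equality only if $Y_1$ is a node. Also $d_i\ge 2w_i$ for $i\ge2$. Therefore $a>0$ unless $h=1$ and $X$ is a node. ∎

**Definition 1.4.** A *lower deformation* of $Y$ is an affine curve
$$\Gamma=\{f_1+g_1=\dots=f_h+g_h=0\}\subset\mathbf C^{h+1},\tag{1.2}$$
where every monomial of $g_i$ has weight less than $d_i$. We write $\bar\Gamma$ for its completion by smooth points, marked at these points.

Since the $f_i$ form a regular sequence, the graded ring of $\mathcal O(\Gamma)$ for the weight filtration is $\mathcal O(Y)$. In particular $\Gamma$ is reduced.

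Let $P=\mathbf C[y_0,\dots,y_h]$ and $f=(f_1,\dots,f_h)$. Give a vector in $P^h$ weight $k$ if its $i$-th entry has weight $d_i+k$ for all $i$. Let $J\subset P^h$ be the submodule generated by the vectors $\partial f/\partial y_j$ and the submodules $f_iP^h$. Choose homogeneous vectors $e_\alpha$, of weights $k_\alpha$, which form a basis of the finite dimensional space $T^1(Y)=P^h/J$.

**Lemma 1.5.** *Every smoothing of $X$ is given formally by equations*
$$f+\sum_\alpha\lambda_\alpha(t)e_\alpha=0,\qquad\lambda_\alpha\in\mathbf C[[t]],\tag{1.3}$$
*where $\lambda_\alpha(0)=0$ whenever $k_\alpha\le0$. Moreover $\lambda_\alpha\ne0$ for some $\alpha$ with $k_\alpha<0$.*

**Proof.** By flatness the smoothing is defined by lifts of the $F_i$ to $\mathbf C[[y,t]]$. Give $t$ a weight greater than $d_h$. The vector of equations then differs from $f$ by terms of positive weight.

Suppose that the terms of weight less than $k$ already have the required form. The part of weight $k$ is the sum of a $\mathbf C[t]$-combination of the $e_\alpha$ and a vector $\sum u_j\,\partial f/\partial y_j+Af$, with the $u_j$ and the entries of the matrix $A$ homogeneous. Substituting $y_j-u_j$ for $y_j$ and multiplying by $1-A$ removes this vector, and otherwise changes only terms of weight greater than $k$. These operations are invertible and their composition converges. This gives (1.3).

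Suppose that $\lambda_\alpha=0$ whenever $k_\alpha<0$. Then all equations vanish along $y=0$, and the last vanishes there to order two, because $d_h>w_h$. So the general fibre is singular, a contradiction. ∎

**Lemma 1.6.** *Let a smoothing $S$ be defined by series $F_i(y,t)$, where the $F_i(y,0)$ are as in (1.1). Give $y_j$ weight $rw_j$, for an integer $r>0$, and give $t$ weight $1$. Suppose that $F_i$ has order $rd_i$, and let $\Gamma$ be the lower deformation obtained by putting $t=1$ in the initial forms.*

*Then the weighted blow-up $S'$ of $S$ has reduced central fibre $\tilde X\cup\bar\Gamma$. The set $\bar\Gamma-\Gamma$ consists of $b$ points $q_i$, and $\bar\Gamma$ meets $\tilde X_i$ in a node at $q_i$. The dualizing sheaf of $\Gamma$ has a generator $\omega$ which is regular at every $q_i$.*

**Proof.** The blow-up is the quotient by $\mathbf C^*$ of the space
$$u^{-rd_i}F_i(u^{rw_0}y_0,\dots,u^{rw_h}y_h,\,us)=0\quad(1\le i\le h),\qquad(y,s)\ne0,$$
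where $t=us$, and $u,s$ have weights $-1,1$. In the chart $s=1$ the central fibre is $\Gamma$.

The locus $u=s=0$ is $Y-0$, where the Jacobian with respect to $y$ has rank $h$. Hence $u,s$ are coordinates on a slice transverse to an orbit in $Y-0$. If the stabilizer of the orbit has order $k$, then $S'$ has the local equation $\xi\eta=t^k$, with $\xi=u^k$ and $\eta=s^k$. Thus the strict transform of $X$ is smooth and meets $\bar\Gamma$ as asserted.

Let $\omega$ be the Poincaré residue on $\Gamma$. The corresponding residue on the surface $u=0$ is a 2-form of weight $1-ra$, with neither zeros nor poles along $Y-0$. It equals $s^{-ra}ds\wedge\omega$ up to sign, where $\omega$ is pulled back from the quotient. Contracting with the Euler vector field shows that $\omega$ is a unit times $s^{ra-1}ds$ on the slice. Since $a>0$, it is regular at $q_i$. ∎

## 2. A rigidity theorem.

We begin with plane curves, where the statement follows from two known results.

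**Lemma 2.1.** *Let $\Gamma_1=\{f_1+g_1=0\}\subset\mathbf C^2$ be a lower deformation of $Y_1$ with topological Euler characteristic $1$. Then a substitution $y_j\mapsto y_j+(\text{terms of weight}<w_j)$ takes $f_1+g_1$ to $f_1$.*

**Proof.** Reducing modulo the Jacobian ideal in order of decreasing weight, we can arrange by such substitutions that $g_1$ is a combination of elements of a monomial basis of the Milnor algebra of $f_1$.

The gradient map of $f_1+g_1$ is finite of degree $\mu(f_1)$. So this polynomial is tame, and by [Br]
$$\chi(\Gamma_1)=1-\mu(f_1)+\sum_{q\in\operatorname{Sing}\Gamma_1}\mu_q .$$
Thus $\sum\mu_q=\mu(f_1)$. Rescaling by the $\mathbf C^*$-action gives a deformation of $f_1$ in which all critical points lie on one fibre. By the non-splitting theorem [La], such a fibre has only one singular point. Hence the deformation has constant Milnor number.

By Varchenko's theorem [V], on the $\mu$-constant stratum of a weighted homogeneous isolated singularity, the coefficients of all basis monomials of weight less than that of the singularity vanish. So $g_1=0$. ∎

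**Theorem 2.2.** *Let $\Gamma$ be a lower deformation of $Y$ and let $o\in\Gamma$. Suppose that $\Gamma-o$ is smooth, and that the normalization of $\Gamma$ is a disjoint union of affine lines, each containing exactly one point over $o$. Then $\Gamma\cong Y$.*

**Proof.** Let $\Gamma_i\subset\mathbf C^{i+1}$ be defined by the first $i$ equations (1.2). By Lemma 1.3, the projections $\Gamma\to\Gamma_i$ are finite, flat and surjective. Regularity descends under such maps. Hence:

(∗) *a point of $\Gamma_i$ which has a preimage other than $o$ is smooth.*

The curve $\Gamma_1$ is connected, and each of its components is a finite image of $\mathbf A^1$. If it is smooth, it is $\mathbf A^1$. Otherwise (∗) shows that it has a single singular point, over which the normalization of each component has just one point. In both cases $\chi(\Gamma_1)=1$. By Lemma 2.1 we may assume that $\Gamma_1=Y_1$.

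Suppose that $\Gamma_{i-1}=Y_{i-1}$, with $i\geq2$. Add to $y_i$ a polynomial in the earlier variables, of weight at most $w_i$, so that $f_i+g_i$ has no term in $y_i^{n_i-1}$. This changes $Y$ only by a graded isomorphism. We claim that now $\Gamma_i=Y_i$.

The origin is a singular point of $Y_{i-1}$, so its only preimage in $\Gamma$ is $o$. Take the point over $o$ as origin on each line in the normalization of $\Gamma$. Such a line maps to the normalization of a branch of $Y_{i-1}$ by a polynomial vanishing only at $0$, that is, by a monomial. Therefore $\Gamma$, and with it $\Gamma_i$, is étale over $Y_{i-1}-0$.

Fix a nonzero point $c\in Y_{i-1}$, put $N=n_i!$, and substitute $y_j=\theta^{Nw_j}c_j$ for $j<i$. The étale cover splits over $\theta\neq0$. Since $f_i+g_i$ is monic, it becomes
$$\prod_{l=1}^{n_i}\bigl(y_i-\rho_l(\theta)\bigr),\qquad\rho_l\in\mathbf C[\theta],\quad\deg\rho_l\le Nw_i.\tag{2.1}$$

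The coefficients of $\theta^{Nw_i}$ in the $\rho_l$ are the roots of $f_i(c,y_i)$. They are distinct: the reduced curve $Y_i$ is generically étale over each branch of $Y_{i-1}$, and hence, by homogeneity, étale over $Y_{i-1}-0$. So for $l\ne m$ the difference $\rho_l-\rho_m$ has degree exactly $Nw_i$. It has no zero with $\theta\ne0$, and is therefore a scalar multiple of $\theta^{Nw_i}$. As $\sum\rho_l=0$, the same holds for every $\rho_l$.

Thus (2.1) is homogeneous, which means that $g_i$ vanishes identically over the orbit of $c$. Since $c$ is arbitrary and $Y_{i-1}$ is reduced, $g_i\in(f_1,\dots,f_{i-1})$. This proves the claim, and the theorem follows by induction. ∎

**Corollary 2.3.** *Let $\Gamma$ be given by $f+\sum_{k_\alpha<0}c_\alpha e_\alpha=0$, with the $c_\alpha\in\mathbf C$ not all zero. Then $\Gamma$ does not satisfy the hypotheses of Theorem 2.2.*

**Proof.** Let $G$ be the vector of equations of $\Gamma$. The space $T^1(\Gamma)$ is the quotient of $P^h$ by the submodule generated by the $\partial G/\partial y_j$ and the $G_iP^h$. The leading forms of these generators generate $J$, so the $e_\alpha$ span $T^1(\Gamma)$. Euler's identity
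$$\sum_jw_jy_j\frac{\partial G}{\partial y_j}-(d_1G_1,\dots,d_hG_h)=\sum_\alpha k_\alpha c_\alpha e_\alpha$$
gives a nontrivial relation among them. Hence $\dim T^1(\Gamma)<\dim T^1(Y)$, and $\Gamma\not\cong Y$. ∎

## 3. Calculation of the irreducible tails.

**Theorem 3.1.** *Let $X$ be admissible, with $Y$ as in Definition 1.2. The irreducible tails of $X$ are exactly the pointed curves $\bar\Gamma$, where $\Gamma$ is an irreducible lower deformation of $Y$ having at most nodes.*

**Proof.** Let $\Gamma$ be such a curve, given by (1.2). By the argument of Lemma 1.5 we may take the $F_i$ in (1.1) to be polynomials. Consider the equations
$$F_i(y)+t^{d_i}g_i(t^{-w_0}y_0,\dots,t^{-w_h}y_h)+c_it^{d_h+1}=0,\qquad 1\le i\le h.$$
Generic smoothness over $\mathbf C(t)$ shows that they define a smoothing of $X$ for general $c\in\mathbf C^h$. By Lemma 1.6 with $r=1$, its tail is $\bar\Gamma$.

Conversely, let $S$ be a smoothing with irreducible tail $T$. Write it in the form (1.3) and put
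$$r=\min_{k_\alpha<0}\frac{\operatorname{ord}_t\lambda_\alpha}{|k_\alpha|}.\tag{3.1}$$
This number is positive and finite, and after a base change it is an integer. Lemma 1.6 gives a model $S'$ with central fibre $\tilde X\cup\bar\Gamma$. By the choice of $r$, the curve $\Gamma$ has the form considered in Corollary 2.3. We shall show that $\bar\Gamma=T$.

Take a nodal model $Z$ dominating both $S'$ and the stable model. Let $T'\subset Z_0$ be the component mapping onto $T$, and let $L_i$ be the preimage of $p_i$. By Lemma 1.1, $Z_0$ arises from $\tilde X\cup T$ by replacing finitely many points by trees of rational curves. Consequently:

- every complete component other than $T'$ is a smooth rational curve;
- every cycle of the dual graph passes through $T'$, and contains no component of any $L_i$;
- $L_i$ is a point or a tree joining $\tilde X_i$ to $T'$, and any path between different $L_i$ passes through $T'$.

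We identify the components of $\bar\Gamma$ with their strict transforms in $Z$. Let $D_i$ be the component through $q_i$. Since $\Gamma$ is affine, every component of $\bar\Gamma$ is one of the $D_i$.

We claim that $D_i=T'$ or $D_i\subset L_i$. The fibre $Z_{q_i}$ is a point or a rational tree, and it meets the rest of $Z_0$ once on $\tilde X_i$ and once on $D_i$. If it contained $T'$, then $T'$ would be rational and would lie on no cycle, so $T$ would have arithmetic genus zero. Hence $T'\not\subset Z_{q_i}$. The path from $\tilde X_i$ to $T'$ therefore passes through $D_i$, which proves the claim. In particular, $L_i$ contains no component of $\bar\Gamma$ other than $D_i$.

Suppose that $T'$ is contracted to a point $o$ of $S'$. Then $o\in\Gamma$, and $D_i\subset L_i$ for every $i$. So the $D_i$ are distinct rational curves, each with one point at infinity. For $q\in\Gamma-o$, the fibre $Z_q$ is disjoint from $T'$, so it has genus zero. There is only one branch at $q$, since two would produce either a cycle avoiding $T'$ or a path between different $L_i$ avoiding $T'$. By Lemma 1.1, $q$ is a smooth point. Each $D_i$ passes through $o$, because $\bar\Gamma$ is connected. It has only one branch there, because it lies on no cycle. Thus $\Gamma$ satisfies the hypotheses of Theorem 2.2, contrary to Corollary 2.3.

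So $T'$ is a component of $\bar\Gamma$. All fibres $Z_q$ now have genus zero. Since $\Gamma$ is Gorenstein, Lemma 1.1 shows that it has at most nodes. A component $D_i\ne T'$ would be a smooth rational curve meeting the rest of $\bar\Gamma$ in a single node. The form $\omega$ of Lemma 1.6 would restrict to a nonzero differential on $D_i\cong\mathbf P^1$ with at most one simple pole, which is impossible.

Hence $\bar\Gamma$ is irreducible and nodal. Therefore $S'$ is the stable model, and $T=\bar\Gamma$. ∎

**Corollary 3.2.** *Let $X$ be a singular plane branch with semigroup $\Sigma$. A smooth pointed curve $(C,p)$ is a tail of $X$ if and only if its Weierstrass semigroup at $p$ is $\Sigma$.*

**Proof.** Take $Y=\operatorname{Spec}\mathbf C[\Sigma]$. For a lower deformation $\Gamma$, the graded ring $\mathbf C[\Sigma]$ is a domain. So the weight filtration is the filtration by pole order at the unique point at infinity, and the pole orders form $\Sigma$.

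Conversely, if $(C,p)$ has semigroup $\Sigma$, then the graded ring of $\mathcal O(C-p)$ is $\mathbf C[\Sigma]$. Lifting its generators and relations presents $C-p$ in the form (1.2), as in [P]. Now apply Theorem 3.1. ∎

**Corollary 3.3.** *The smooth tails of an admissible singularity form an irreducible unirational family. Two singular plane branches have the same smooth tails if they have the same topological type, and have no smooth tail in common otherwise.*

**Proof.** The smooth curves (1.2) are parametrized by a nonempty open subset of an affine space. Their completions are connected, being exceptional curves over a normal point, and hence irreducible. The topological type of a plane branch determines its semigroup and is determined by it. ∎

## 4. Components attached at one point.

We now allow the singularity to vary, and make no admissibility assumption.

**Definition 4.1.** A $\mathbf C$-algebra $R$ is a *tower* if there is a chain
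$$\mathbf C[x]=R_0\subset R_1\subset\dots\subset R_m=R,\qquad R_i=R_{i-1}[z]/(Q_i),$$
in which each $Q_i$ is monic of degree at least two.

The next lemma rests on the approximate roots of [AM]. Closely related descriptions of graded rings of valuations, for simple extensions of local domains, are given in [CMT] and [AC]. We prove the version which we need.

**Lemma 4.2.** *Let $B$ be the $t$-adic completion of $\mathbf C[x,t]$. Let $\mathcal O$ be a $B$-algebra, free of rank $n\ge2$, such that $\mathcal O/t\mathcal O$ is a domain. Suppose that*
$$\mathcal O[1/t]\cong B[1/t][y]/(H)$$
*for a monic polynomial $H\in B[y]$. Then $\mathcal O/t\mathcal O$ is a tower.*

**Proof.** The ring $\mathcal O$ is a domain, so $H$ is not a proper power. Adjoining a root of $t$ changes neither the hypotheses nor the conclusion. We shall use the fact that a ring $A$ without $t$-torsion, for which $A/tA$ is reduced, is integrally closed in $A[1/t]$.

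Consider data of the following kind: a factorization $n=Nk$ with $k\ge2$; a polynomial $z\in B[1/t][y]$ of degree $N$; and a free $B$-submodule $M\subset B[1/t][y]$, with a basis consisting of $1$ and one polynomial of each degree $1,\dots,N-1$. The leading coefficients of all these polynomials are powers of $t$. We require:

(a) $A=\bigoplus_{j\ge0}Mz^j$ is a ring, and $R=M/tM$ is a subring of $A/tA$ which is a domain and a tower. Thus $A/tA=R[z]$.

(b) After multiplication by a power of $t$,
$$H=z^k+a_2z^{k-2}+\dots+a_k,$$
where the $a_j$ lie in $M$ and do not all lie in $tM$.

The elements $mz^j$, with $m$ in the basis of $M$, have distinct degrees. So any family in $A$ with the same leading terms is again a basis of $A$.

Such data exist with $N=1$ and $M=B$. Indeed, translate $y$ to remove the term $y^{n-1}$ from $H$. Let $\rho$ be the minimum of $\operatorname{ord}_t(a_j)/j$, where $a_j$ is the coefficient of $y^{n-j}$ and $j\ge2$. Adjoin a root of $t$ so that $\rho$ becomes an integer, and put $z=y/t^\rho$.

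Given the data, let $\Lambda=A/(H)$. This is a free $B$-module of rank $n$ with $\Lambda[1/t]=\mathcal O[1/t]$. Hence $\Lambda\subset\mathcal O$, and $\mathcal O$ is finite over $\Lambda$. The spectrum of $\Lambda/t\Lambda=R[z]/(\bar H)$ is the image of the spectrum of $\mathcal O/t\mathcal O$, so it is irreducible. Therefore
$$\bar H=Q^{k'},$$
where $Q$ is monic and irreducible over the fraction field of $R$.

The coefficients of $Q$ are polynomials over $\mathbf Q$ in those of $\bar H$, so $Q\in R[z]$. By (b), $\bar H$ is not a power of a linear polynomial, so $e=\deg Q\ge2$. Thus $R'=R[z]/(Q)$ is again a domain and a tower.

If $k'=1$, then $\Lambda/t\Lambda=R'$ is reduced. So $\Lambda$ is integrally closed in $\mathcal O[1/t]$, whence $\Lambda=\mathcal O$, and the lemma is proved.

Suppose that $k'\ge2$. Put $M'=\bigoplus_{j<e}Mz^j$ and choose a lift $g\in z^e+M'$ of $Q$. Then $A=\bigoplus_jM'g^j$, and
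$$H=g^{k'}+b_1g^{k'-1}+\dots+b_{k'},\qquad b_j\in tM'.\tag{4.1}$$
If $b_1\neq0$, replace $g$ by $g+b_1/k'$, which is another such lift. Since $\deg b_1<\deg g$, the binomial formula shows that the new coefficient $b_1$ is zero or has smaller degree in $y$. After finitely many repetitions, $b_1=0$.

The remaining $b_j$ are not all zero. Put $\rho=\min\operatorname{ord}_t(b_j)/j>0$, with orders taken in $M'$. Make $\rho$ an integer and set $z'=g/t^\rho$. Condition (b) holds for $M'$ and $z'$ by (4.1). Moreover
$$M'M'\subset A=\bigoplus_jt^{\rho j}M'z'^j.$$
So $\bigoplus_jM'z'^j$ is a ring, and modulo $t$ the module $M'$ becomes its subring $A/(t,g)=R'$. This gives (a). Since $k'<k$, the process ends. ∎

**Theorem 4.3.** *Let $C$ be an irreducible projective curve of positive arithmetic genus with at most nodes, and let $p$ be a smooth point of $C$. The following are equivalent.*

*(i) In the stable model of a smoothing of some reduced plane curve singularity, $C$ is a component of the tail and meets the rest of the central fibre only at $p$.*

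*(ii) There is a surface germ $S=\{F(x,y,t)=0\}$, with smooth fibres for $t\ne0$ and possibly non-reduced central curve, and a nodal model $Z\to S$, such that $C$ is a component of $Z_0$ which maps to the origin and meets the rest of $Z_0$ only at $p$.*

*(iii) The ring $\mathcal O(C-p)$ is a tower.*

*In (i) the singularity can be taken to be an ordinary multiple point.*

**Proof.** Clearly (i) implies (ii).

Assume (ii). The affine curve $U=C-p$ is open in $Z_0$. The $t$-adic completion of $Z$ along $U$ is the formal spectrum of a complete flat $\mathbf C[[t]]$-algebra $\mathcal O$, with $\mathcal O/t\mathcal O=\mathcal O(U)$. Its generic fibre is an affinoid open subset of the generic fibre of $S$, because $Z\to S$ is an isomorphism over $t\ne0$. So $x,y\in\mathcal O$ separate its geometric points and tangent vectors.

In particular we may assume that $x\notin\mathbf C[[t]]$. Repeatedly subtracting constants and dividing by $t$, we arrange that $x$ is non-constant modulo $t$. Since $U$ has only one point at infinity, $x:U\to\mathbf A^1$ is finite and flat. Its degree $n$ is at least two, as $C$ has positive genus. By completeness, $\mathcal O$ is free of rank $n$ over $B$.

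The map $\operatorname{Spec}\mathcal O[1/t]\to\operatorname{Spec}B[1/t][y]$ is finite, unramified and injective on geometric points, so it is a closed immersion. Let $H\in B[y]$ be the characteristic polynomial of $y$. The surjection $B[1/t][y]/(H)\to\mathcal O[1/t]$ is a map between free modules of the same rank, hence an isomorphism. Lemma 4.2 gives (iii).

Assume (iii), and write
$$\mathcal O(U)=\mathbf C[y_0,\dots,y_m]/(Q_1,\dots,Q_m),\qquad Q_i\in\mathbf C[y_0,\dots,y_i].$$
For $t\ne0$, the equations $ty_{i+1}=Q_i$ $(1\le i<m)$ eliminate $y_2,\dots,y_m$. They turn $Q_m$ into a polynomial $\Phi\in\mathbf C[t^{-1}][y_0,y_1]$. Choose $k$ such that
$$\Psi=t^k\Phi(x/t,y/t)\in t\,\mathbf C[x,y,t].$$
Choose a reduced binary form $G$ of degree $L>\max(k,2)$, and let $S$ be the surface
$$G(x,y)+\Psi(x,y,t)+ct^L=0.\tag{4.2}$$
Over $\mathbf C(t)$ the polynomial $G+\Psi$ has finitely many critical values. Hence, for general $c\in\mathbf C$, (4.2) is a smoothing of the ordinary $L$-fold point $G=0$.

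Now consider the affine surface $W$ given by
$$Q_i=ty_{i+1}\quad(1\le i<m),\qquad Q_m+t^{L-k}\bigl(G(y_0,y_1)+c\bigr)=0.$$
It is flat over the $t$-line, with central fibre $U$. The map $x=ty_0$, $y=ty_1$ is an isomorphism onto $S$ over $t\ne0$, and it sends $U$ to the origin. Complete $W$ to a model of $S$, and take a nodal model $Z$ dominating both this model and the stable one.

Lemma 1.1 is local, and it shows that the preimage of $U$ in $Z_0$ arises from $U$ by inserting rational trees. The closure of this preimage meets the rest of $Z_0$ only at the point corresponding to $p$. Passing to the stable model contracts the trees. It does not contract $C$, whose arithmetic genus is positive. This proves (i). ∎

## 5. Consequences and examples.

**Corollary 5.1.** *Let $C$ be a smooth curve of positive genus with simple Jacobian. Then $(C,p)$ satisfies the conditions of Theorem 4.3 if and only if $C-p$ admits a closed embedding in $\mathbf A^2$.*

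**Proof.** The equation of a plane curve is monic in suitable linear coordinates, so its ring is a tower.

Conversely, let $R_0\subset\dots\subset R_m=\mathcal O(C-p)$ be a tower. By flat descent, $R_{m-1}$ is the ring of a smooth projective curve $C'$ minus one point. If $C'$ is rational, then $R_{m-1}$ is a polynomial ring, so $R_m$ has two generators. Otherwise $C\to C'$ is a cover of degree at least two, totally ramified at $p$. Then $0<g(C')<g(C)$, and the Jacobian of $C$ is not simple. ∎

A tower is a complete intersection. So for a smooth curve of genus $g$, the conditions of Theorem 4.3 imply that $(2g-2)p$ is a canonical divisor. Every pointed curve with the latter property is a tail of a Gorenstein monomial singularity ([P], [CY]). Planar singularities are more restrictive.

**Corollary 5.2.** *Let $g\ge5$, and let $(C,p)$ be a general member of the odd component of the locus in $M_{g,1}$ where $(2g-2)p$ is canonical. Then $(C,p)$ does not satisfy the conditions of Theorem 4.3.*

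**Proof.** The odd component has dimension $2g-1$ [KZ]. By the Riemann–Hurwitz formula, covers of curves of positive genus, marked at a ramification point, depend on at most $2g-2$ parameters. So if $\mathcal O(C-p)$ were a tower, the preceding proof would show that $C-p$ is a plane curve.

By the Abhyankar–Moh semigroup theorem ([AM], [Ab]), the semigroup of a plane curve with one place at infinity is telescopic, and hence a complete intersection. If such a semigroup has $e$ minimal generators, its smallest positive element is at least $2^{e-1}$.

On the other hand, Bullock [Bu] showed that the gaps of a general member of the odd component are $1,\dots,g-1$ and $2g-1$. So $g,\dots,2g-2$ are minimal generators. We would get $g\ge2^{g-2}$, which is false for $g\ge5$. ∎

**Examples 5.3.** 1. Let $X$ be an ordinary $d$-fold point, $d\ge3$, and let $Y$ be its tangent cone. By Theorem 3.1, the smooth tails of $X$ are exactly the smooth plane curves of degree $d$, marked at a transversal line section projectively equivalent to the set of tangent directions of $X$. In particular, a smooth limit of plane curves of degree $d$ which is not itself a plane curve is never a tail of $X$.

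2. The branch $(y^2-x^3)^2=x^5y$ has two Puiseux pairs and semigroup $\langle4,6,13\rangle$. Here $Y$ is given by $y^2=x^3$, $z^2=x^5y$. The smooth tails of any branch of this topological type are exactly the smooth curves
$$y^2=x^3+\alpha x+\beta,\qquad z^2=\varphi(x,y),$$
where $\varphi$ has a pole of order $13$ at the point at infinity of the cubic. They are double covers of elliptic curves and have genus $8$.

3. For $k,l\ge5$, the singularity $(xy)^2=x^k+y^l$ is admissible. It has the presentation $xy-z=0$, $z^2=x^k+y^l$, with weights $2l,2k,kl$ for $x,y,z$. For an irreducible lower deformation, the first equation can be brought to the form $xy=c\neq0$. Hence every irreducible tail of this singularity is a double cover of $\mathbf P^1$.
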